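\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}

\title[An elementary proof of a Painlev\'e V representation]{An elementary proof of the Painlev\'e V representation of joint moments of CUE characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basor, Bleher, Buckingham, Grava, Its, Its and Keating proved that the Laguerre determinant which generates the joint moments of a CUE characteristic polynomial and its derivative gives a solution of the $\sigma$-Painlev\'e V equation. We give a short, self-contained proof of their theorem, including the initial conditions. It uses two polynomials, division with remainder, and four applications of the fact that a derivative has no residue. No Riemann-Hilbert problem, Lax pair, ladder operator or recurrence in the size of the determinant is needed. The large-matrix limit, governed by $\sigma$-Painlev\'e III$'$, follows by rescaling an integration variable.
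\end{abstract}

\maketitle

\section{Introduction}

Let $e^{i\theta_1},\dots,e^{i\theta_N}$ be the eigenvalues of a Haar distributed matrix $U\in\mathbf{U}(N)$, that is, of a matrix from the Circular Unitary Ensemble (CUE). The real function
\[
V_U(\theta):=\prod_{n=1}^N 2\sin\frac{\theta_n-\theta}{2}
\]
has the same modulus as the characteristic polynomial $\det(I-e^{-i\theta}U)$. Its joint moments
\begin{equation}\label{FN}
F_N(h,k):=\int_{\mathbf{U}(N)}|V_U(0)|^{2k-2h}\,|V_U'(0)|^{2h}\,d\mu^{\mathrm{Haar}}
\end{equation}
serve as a model for moments of the Riemann zeta function \cite{KS,Hughes}. For integer $k$, Winn \cite{Winn} reduced them to a $k\times k$ determinant of Laguerre polynomials. Basor, Bleher, Buckingham, Grava, Its, Its and Keating \cite{B7} then showed by the Riemann-Hilbert method that this determinant is a $\tau$-function of the fifth Painlev\'e equation. The purpose of this note is to prove their theorem by elementary algebra.

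\subsection{Results}
Fix integers $k\ge1$ and $N\ge0$. The generalised Laguerre polynomials are given by
\begin{equation}\label{gen}
\sum_{n\ge0}L_n^{(\alpha)}(-x)\,s^n=\frac{e^{xs/(1-s)}}{(1-s)^{\alpha+1}},
\end{equation}
with $L^{(\alpha)}_n:=0$ for $n<0$. The Laguerre determinant is the polynomial
\[
\cL(x):=\det\Bigl[L^{(2k-1)}_{N+k-1-(i+j)}(-x)\Bigr]_{i,j=0,\dots,k-1}.
\]
The following is the main theorem of \cite{B7}, where $x$ is written as $2|y|$.

\begin{theorem}\label{thm1}
Let $C$ be a positively oriented circle about $0$ of radius less than $1$, and put
\[
H_k(x):=\det\Bigl[\int_C s^{i+j}w_0(s)\,ds\Bigr]_{i,j=0,\dots,k-1},\qquad
w_0(s):=\frac{e^{x/(1-s)}}{(1-s)^{2k}s^{N+k}}.
\]
Then
\begin{equation}\label{LH}
\cL(x)=\frac{e^{-kx}}{(2\pi i)^k}H_k(x).
\end{equation}
The function $\sigma$ defined by
\begin{equation}\label{sigdef}
\frac{d}{dx}\log H_k=\frac{\sigma(x)+kx+Nk}{x}
\end{equation}
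solves the $\sigma$-Painlev\'e V equation
\begin{equation}\label{PV}
(x\sigma'')^2=\bigl(\sigma-x\sigma'+2(\sigma')^2-2N\sigma'\bigr)^2
-4\sigma'(\sigma'-N)(\sigma'-N-k)(\sigma'+k),
\end{equation}
and
\begin{equation}\label{init}
\sigma(x)=-Nk+\frac N2x+\mathcal{O}(x^2),\qquad x\to0.
\end{equation}
\end{theorem}

The proof occupies \S\ref{sec-int} and \S\ref{sec-PV}. It exhibits \eqref{PV} as the identity
\[
(A-B)^2=(A+B)^2-4AB,
\]
where each of $A$ and $B$ is a product of two explicit residues. Apart from linear algebra and residue calculus, it calls only on Descartes' rule of signs.

The same representation of $\cL$ gives the second result of \cite{B7} with little further work. Let $I_\nu$ be the modified Bessel function, let $G$ be the Barnes function, and set
\[
D(t):=t^{-k^2/2}\det\bigl[I_{i+j+1}(2\sqrt t)\bigr]_{i,j=0,\dots,k-1},\qquad
\xi(t):=t\frac{D'(t)}{D(t)}-\frac t2.
\]

\begin{theorem}\label{thm2}
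The function $\xi$ is analytic at $0$, has $\xi(0)=\xi'(0)=0$ and $\xi''(0)\neq0$, and solves the $\sigma$-Painlev\'e III$\,'$ equation
\begin{equation}\label{PIII}
(t\xi'')^2=\bigl(4(\xi')^2-1\bigr)(\xi-t\xi')+4k^2(\xi')^2.
\end{equation}
For integers $0\le h\le k$,
\begin{equation}\label{Flim}
\lim_{N\to\infty}\frac{F_N(h,k)}{N^{k^2+2h}}
=(-1)^h\frac{G(k+1)^2}{G(2k+1)}\,\frac{d^{2h}}{dt^{2h}}
\exp\Bigl(\int_0^t\frac{\xi(s)}{s}\,ds\Bigr)\bigg|_{t=0}.
\end{equation}
\end{theorem}

Theorem \ref{thm2} is proved in \S\ref{sec-limit}, which plays no part in the proof of Theorem \ref{thm1}.

\subsection{Earlier work}
Equations of the type \eqref{PV} have been derived for such determinants in several ways. The proof in \cite{B7} transforms a Riemann-Hilbert problem into the Lax pair of Jimbo and Miwa \cite{JM}, and then identifies $H_k$ with the $\tau$-function through differential-difference equations. Bothner and Wei \cite{BW} also use the Riemann-Hilbert method, for the circular Jacobi ensemble. Forrester and Witte \cite{FW02} treat determinants of confluent hypergeometric functions by Okamoto's theory of B\"acklund transformations, and Clarkson and Dunning \cite{CD} place $\cL$ among the rational solutions of Painlev\'e V.

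The most elementary route we know of is the ladder operator method \cite{Magnus,CI}. Basor, Chen and Ehrhardt \cite{BCE} applied it to the weight $(1-z)^\alpha(1+z)^\beta e^{-xz}$. Chen and McKay \cite{CM} applied it to a deformed Laguerre weight, and Assiotis, Bedert, Gunes and Soor \cite{ABGS} used that result to treat \eqref{FN} for real $k$.

The paper \cite{BCE} is the closest to this one. Up to normalisation, our quantities $r_1,u_1,v_1$ are its $r_n,R_n,R_{n-1}$, and the relations of Lemma \ref{lem-res} have counterparts there. Our last step, in which a sum and a difference are compared with a product, parallels \cite[\S5]{BCE}. Lemma \ref{lem-flow} is the familiar Toda flow of orthogonal polynomials.

The simplification lies in how the relations are reached. In \cite{BCE} they come from the ladder operators, their two compatibility conditions and a telescoped third one, five resulting difference equations, the Toda equations, and a further summation over the degree. Here each relation is read off directly from the definition of two polynomials, and the size of the determinant never changes. Only one determinant has to be nonzero, so the argument applies as it stands to the non-positive weight of Theorem \ref{thm1}, with no continuation in the parameters.

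\section{An integral representation for the Laguerre determinant}\label{sec-int}

Put $m:=N+k$. For a rational function $f(z)$ define
\[
\av{f}:=\Res_{z=0}f(z)w(z),\qquad w(z):=\Bigl(1+\frac1z\Bigr)^{m}e^{xz}.
\]
Let $\cP$ be the space of polynomials in $z$ of degree less than $k$.

\begin{lemma}\label{lem-rep}
Identity \eqref{LH} holds, and
\begin{equation}\label{rep}
\cL(x)=\det\bigl[\av{z^{i+j}}\bigr]_{i,j=0,\dots,k-1}.
\end{equation}
Moreover, $\cL(0)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{gen}, the $(i,j)$ entry of the Laguerre determinant is
\[
\Res_{s=0}\frac{s^{i+j-m}e^{xs/(1-s)}}{(1-s)^{2k}}=\frac{e^{-x}}{2\pi i}\int_Cs^{i+j}w_0(s)\,ds,
\]
which gives \eqref{LH}. The substitution $s=z/(1+z)$ turns this residue into $\av{e_ie_j}$, where $e_i:=z^i(1+z)^{k-1-i}$. The basis $e_0,\dots,e_{k-1}$ of $\cP$ is unitriangular with respect to the monomials, so \eqref{rep} follows.

Suppose $\cL(0)=0$. Then at $x=0$ some nonzero real $f\in\cP$ has $\av{z^jf}=0$ for $0\le j<k$. This says that the $k$ coefficients of $z^{m-1},\dots,z^{m-k}$ in $(1+z)^mf(z)$ vanish. That polynomial has degree less than $m+k$, so it has at most $m$ nonzero terms. By Descartes' rule of signs it has at most $m-1$ negative roots, counted with multiplicity. But it has a root of multiplicity at least $m$ at $-1$, a contradiction.
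\end{proof}

By \eqref{LH}, the function in \eqref{sigdef} is $\sigma=x\cL'/\cL-Nk$. It is rational, regular at $0$, and has $\sigma(0)=-Nk$.

\section{Painlev\'e V and the Laguerre determinant}\label{sec-PV}

In this section $x$ is any point with $\cL(x)\neq0$. A prime denotes $d/dx$, and subscripts $x$ and $z$ denote partial derivatives. For a polynomial $f(z)$ we write $[f]$ for the coefficient of $z^{k-1}$.

\subsection{Two polynomials}
By \eqref{rep}, the form $\av{fg}$ is nondegenerate on $\cP$. Hence there are a unique monic polynomial $P$ of degree $k$ and a unique $Q\in\cP$ such that
\begin{equation}\label{PQ}
\av{Pf}=0,\qquad \av{Qf}=[f]\qquad\text{for all }f\in\cP.
\end{equation}
Their coefficients are rational in $x$. Put
\[
p:=[P],\qquad a:=\av{P^2},\qquad b:=\av{Q^2}=[Q].
\]
If $f\in\cP$, then $zf-[f]P\in\cP$, and therefore
\begin{equation}\label{zPf}
\av{zPf}=a[f].
\end{equation}

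\begin{lemma}\label{lem-flow}
We have
\begin{equation}\label{flow}
P_x=-aQ,\qquad Q_x+zQ=bP,
\end{equation}
and
\begin{equation}\label{sigab}
\sigma'=xab-p,\qquad x\sigma'-\sigma-Nk=x^2ab.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{PQ} in $x$ with $f$ fixed, using $w_x=zw$. Together with \eqref{zPf}, this shows that $P_x+aQ$ and $Q_x+zQ-bP$ are orthogonal to $\cP$. Both lie in $\cP$, so both vanish. In particular $p'=-ab$.

In \eqref{rep}, the derivative of each column is the next column, so only the last one contributes to $\cL'$. Since $\av{z^iP}=0$ for $i<k$, the derivative of the last column is $-p$ times that column plus a combination of the others. Hence $\cL'=-p\cL$ and $\sigma=-xp-Nk$, which gives \eqref{sigab}.
\end{proof}

\subsection{Six residues}
For $c=0,1$ define
\[
u_c:=m\Av{\frac{P^2}{z+c}},\qquad
v_c:=m\Av{\frac{Q^2}{z+c}},\qquad
r_c:=m\Av{\frac{PQ}{z+c}}.
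\]

\begin{lemma}\label{lem-res}
These quantities satisfy
\begin{gather}
u_cv_c=r_c(r_c-m),\label{quad}\\
u_0-u_1=xa,\qquad v_0-v_1=xb,\qquad r_0-r_1=k,\qquad r_1=\sigma',\label{lin}\\
\sigma''=bu_1-av_1.\label{der}
\end{gather}
\end{lemma}

\begin{proof}
Divide $P$ and $Q$ by $z+c$:
\[
P=P(-c)+(z+c)\widetilde P,\qquad Q=Q(-c)+(z+c)\widetilde Q.
\]
Here $\widetilde P,\widetilde Q\in\cP$, $[\widetilde P]=1$ and $[\widetilde Q]=0$. Substitute these for one factor in each numerator (for $r_c$, once for each factor) and apply \eqref{PQ}. With $\widehat P:=m\av{P/(z+c)}$ and $\widehat Q:=m\av{Q/(z+c)}$, the result is
\[
u_c=P(-c)\widehat P,\qquad v_c=Q(-c)\widehat Q,\qquad
r_c=Q(-c)\widehat P,\qquad r_c-m=P(-c)\widehat Q.
\]
This proves \eqref{quad}.

Next, $(fw)_z$ has no residue and $w_z/w=x-m/z+m/(z+1)$. So for every polynomial $f$,
\begin{equation}\label{ibp}
m\Av{\frac fz}-m\Av{\frac f{z+1}}=\av{f_z}+x\av{f}.
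\end{equation}
We have $P_z,Q_z\in\cP$ with $[P_z]=k$ and $[Q_z]=0$. Thus, by \eqref{PQ}, the choices $f=P^2$, $Q^2$, $PQ$ give the first three relations in \eqref{lin}. For $f=zPQ$ the left side of \eqref{ibp} is $r_1$, and the right side is
\[
\av{P(Q+zQ_z+kQ)}+\av{Q(zP_z-kP)}+x\av{zPQ}=0-p+xab=\sigma'.
\]
Here we used that $Q+zQ_z+kQ\in\cP$, that $zP_z-kP\in\cP$ with $[zP_z-kP]=-p$, and then \eqref{zPf} and \eqref{sigab}.

Finally, by \eqref{flow},
\[
\sigma''=r_1'=m\Av{\frac{P_xQ+P(Q_x+zQ)}{z+1}}=bu_1-av_1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Since $r_1=\sigma'$, $r_0=\sigma'+k$ and $m=N+k$, relation \eqref{quad} reads
\begin{equation}\label{prod}
u_0v_0=(\sigma'+k)(\sigma'-N),\qquad u_1v_1=\sigma'(\sigma'-N-k).
\end{equation}
Put $A:=u_1v_0$ and $B:=u_0v_1$. By \eqref{lin}, \eqref{der}, \eqref{sigab} and \eqref{prod},
\begin{align*}
A-B&=u_1(v_0-v_1)-v_1(u_0-u_1)=x(bu_1-av_1)=x\sigma'',\\
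A+B&=u_0v_0+u_1v_1-(u_0-u_1)(v_0-v_1)\\
&=\bigl(2(\sigma')^2-2N\sigma'-Nk\bigr)-x^2ab=\sigma-x\sigma'+2(\sigma')^2-2N\sigma',\\
AB&=\sigma'(\sigma'-N)(\sigma'-N-k)(\sigma'+k).
\end{align*}
Therefore $(A-B)^2=(A+B)^2-4AB$ is equation \eqref{PV}.

By Lemma \ref{lem-rep} we may take $x=0$. There \eqref{lin} gives $u_0=u_1$ and $v_0=v_1$, so the two products in \eqref{prod} are equal. Their difference is $k(2\sigma'-N)$, whence $\sigma'(0)=N/2$. Together with $\sigma(0)=-Nk$, this is \eqref{init}. \qed

\begin{remark}
The same lines treat any $n\times n$ Hankel determinant $D_n\not\equiv0$ of the weight $z^\alpha(1+z)^\beta e^{xz}$, on a contour where the integrals converge and integration by parts leaves no boundary terms. One replaces $k$ by $n$, and the factor $m$ by $-\alpha$ for $c=0$ and by $\beta$ for $c=1$. Then $\sigma:=xD_n'/D_n+n(n+\alpha)$ satisfies
\[
(x\sigma'')^2=\bigl(\sigma-x\sigma'+2(\sigma')^2+(2n+\alpha-\beta)\sigma'\bigr)^2
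-4\sigma'(\sigma'-\beta)(\sigma'+n)(\sigma'+n+\alpha),
\]
which is the $\sigma$-form found in \cite{BCE}, with the names of the exponents exchanged.
\end{remark}

\section{The scaling limit as \texorpdfstring{$N\to\infty$}{N tends to infinity} and the moments}\label{sec-limit}

We now prove Theorem \ref{thm2}. The Bessel determinant $D$ entered this subject in \cite{CRS} and was linked to Painlev\'e III$'$ in \cite{FW06}. Theorem \ref{thm2} was obtained in \cite{B7} and, independently, in \cite{Bailey}.

\subsection{The limit of the determinant}
Set $x=t/N$ in \eqref{rep} and replace $z$ by $Nz$. The $(i,j)$ entry acquires the factor $N^{i+j+1}$, and the weight becomes $(1+\frac1{Nz})^{N+k}e^{tz}$. This tends to $e^{tz+1/z}$ uniformly for $|z|=1$ and bounded $t$. Also
\begin{equation}\label{bessel}
\Res_{z=0}z^le^{tz+1/z}=\sum_{n\ge0}\frac{t^n}{n!\,(n+l+1)!}=t^{-(l+1)/2}I_{l+1}(2\sqrt t).
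\end{equation}
Hence $D$ is entire, and
\begin{equation}\label{conv}
N^{-k^2}\cL(t/N)\longrightarrow D(t)
\end{equation}
locally uniformly on $\mathbb C$, together with all derivatives.

In $D(0)=\det[1/(i+j+1)!]$, multiply row $i$ by $(i+k)!$. The entry in column $j$ becomes a monic polynomial in $i$ of degree $k-1-j$, so Vandermonde's formula gives
\begin{equation}\label{D0}
(-1)^{k(k-1)/2}D(0)=\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}=\frac{G(k+1)^2}{G(2k+1)}\neq0.
\end{equation}

It follows that $\xi_N(t):=\sigma(t/N)+Nk-t/2$ converges to $\xi(t)$ uniformly in a complex neighbourhood of $0$. In terms of $\xi_N$, equation \eqref{PV} divided by $N^2$ is
\[
(t\xi_N'')^2=\Bigl(4(\xi_N')^2-1-\frac{2k}N+\frac{\xi_N-t\xi_N'}{N^2}\Bigr)(\xi_N-t\xi_N')+4k^2(\xi_N')^2,
\]
and \eqref{init} says that $\xi_N(0)=\xi_N'(0)=0$. Letting $N\to\infty$ gives \eqref{PIII} and $\xi(0)=\xi'(0)=0$.

By \eqref{bessel}, $|D(t)|\le k!\,e^{2k\sqrt t}$ for $t\ge0$. So $D(t)$ is not $D(0)e^{t/2}$, which means that $\xi\not\equiv0$. If $\xi$ vanished to order $j\ge3$ at $0$, then $\xi-t\xi'$ would vanish to order exactly $j$, while every other term of \eqref{PIII} would be $\mathcal{O}(t^{2j-2})$. This is impossible, so $\xi''(0)\ne0$.

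\subsection{The moments}
Let $\Delta$ be the Vandermonde determinant and consider the measure
\[
d\nu:=\frac{2^{N^2+2kN}}{(2\pi)^NN!}\,\Delta(\mathbf x)^2\prod_{j=1}^N\frac{dx_j}{(1+x_j^2)^{N+k}}
\]
on $\mathbb R^N$. Weyl's integration formula and the substitution $x_j=\cot(\theta_j/2)$ give
\[
F_N(h,k)=\int S^{2h}\,d\nu,\qquad S:=\tfrac12(x_1+\dots+x_N),
\]
which is finite for $0\le h\le k$. Winn's evaluation \cite[Proposition 4]{Winn} states, in this notation and for $N\ge k$, that
\[
\int e^{ixS}\,d\nu=(-1)^{k(k-1)/2}e^{-Nx/2}\cL(x),\qquad x\ge0.
\]
Put $x=t/N$ and differentiate $2h$ times at $t=0$:
\[
\frac{F_N(h,k)}{N^{k^2+2h}}=(-1)^{h+k(k-1)/2}\,\frac{d^{2h}}{dt^{2h}}\Bigl(e^{-t/2}N^{-k^2}\cL(t/N)\Bigr)\Big|_{t=0}.
\]
Since $e^{-t/2}D(t)=D(0)\exp\int_0^t\xi(s)\,ds/s$, formula \eqref{Flim} follows from \eqref{conv} and \eqref{D0}. This completes the proof of Theorem \ref{thm2}. \qed

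\end{document}
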